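\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{A NEWTONIAN LOWER BOUND FOR THE INTERACTION FORCE BETWEEN ROTATING BLACK HOLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stationary vacuum configurations of any number of coaxial black holes, extreme ones included. For co-rotating holes, we prove that the force on each strut is at least an absolute constant times the Newtonian attraction of any two holes it separates, evaluated at their distance increased by the total mass. For arbitrary directions of rotation, we prove a similar bound for the largest force.
\end{abstract}

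\section{Introduction}

In \cite{V}, Varzugin expressed the interaction force between $N$ coaxial rotating black holes through the residues of a rational matrix. The parameters of this matrix are tied by nonlinear algebraic equations, and neither the sign nor the size of the force can be read off. For two holes at a large distance $R$, he obtained the Newtonian law $F=M_1M_2/R^2+O(R^{-4})$. His work left open how much of the attraction can be cancelled by rotation at finite distances.

The force was already known to be positive for certain symmetric configurations \cite{LT} and in a limiting regime \cite{W94}. For two holes, equilibrium was later excluded \cite{NH}, and the force was found in closed form \cite{MR,CM}. Inequalities relating the force to other physical parameters were derived in \cite{GC}. Recently, Han, Khuri, Weinstein and Xiong \cite{HKWX} proved that all the forces are strictly positive for every $N$. Their theorem gives only the sign. It allows rapidly rotating holes at a moderate distance to come arbitrarily close to equilibrium.

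The main result of this work is that an inverse-square lower bound holds at all distances and all spins. Let $2m_i\geq0$ be the length of the $i$th horizon in Weyl coordinates and $L_i$ its angular momentum. The Kerr solution with these data has the mass
\begin{equation}\label{kerr}
\M_i=\Bigl(\tfrac12m_i^2+\tfrac12\sqrt{m_i^4+4L_i^2}\Bigr)^{1/2}.
\end{equation}
Let $M$ be the total (ADM) mass and $R_{ln}$ the Weyl distance between the centres of holes $l$ and $n$. We prove that there is an absolute constant $c>0$, independent of $N$ and of all the parameters, with the following two properties. \emph{If no two of the $L_i$ have opposite signs, then every strut lying between holes $l$ and $n$ carries a force}
\begin{equation}\label{main1}
F_j\geq c\,\frac{\M_l\M_n}{(R_{ln}+M)^2}.
\end{equation}
\emph{For arbitrary signs and any $l\neq n$,}
\begin{equation}\label{main2}
\max_jF_j\geq\frac cN\,\frac{\M_l\M_n}{\bigl(R_{ln}+M+(\sum_i|L_i|)^{1/2}\bigr)^2}.
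\end{equation}
We do not compute the value of $c$.

Two ideas are taken from \cite{HKWX}: the differential inequality \eqref{ineq}, and the use of the point on a strut where the lapse is largest. The main new step is the pointwise estimate \eqref{twist}, which turns the angular momentum of a hole into a lower bound for the conformal factor around it.

\section{The boundary-value problem}

We write the metric as in \cite{V},
$$ds^2=-Vdt^2+2Wdt\,d\phi+Xd\phi^2+\frac X{\rho^2}e^{\beta}(d\rho^2+dz^2),\qquad VX+W^2=\rho^2.$$
We put $\Omega=-W/X$ and define the twist potential by $dY=\rho^{-1}*(XdW-WdX)$, so that $|\nabla Y|=X^2|\nabla\Omega|/\rho$. The operators $\Delta_3$ and $\dv$ refer to flat $\mathbb R^3$, while $\Delta=\partial_\rho^2+\partial_z^2$. The first group of Einstein equations is
\begin{equation}\label{hm}
\Delta_3\ln X=-X^{-2}|\nabla Y|^2,\qquad \dv(X^{-2}\nabla Y)=0.
\end{equation}
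It says that $(X,Y)$ is a harmonic map into the hyperbolic plane with metric $(dX^2+dY^2)/X^2$.

We regard plane gradients as complex numbers, $\nabla=\partial_\rho+i\partial_z$ and $\bar\nabla=\partial_\rho-i\partial_z$, and set
$$v=-\frac12\ln\frac X{\rho^2},\qquad p=-\frac\beta2,\qquad A=\rho\nabla v,\qquad B=\frac{\rho\nabla Y}{2X}.$$
Then \eqref{hm} becomes
\begin{equation}\label{AB}
\rho\bar\nabla A=i\im A+2|B|^2,\qquad \rho\bar\nabla B=\tfrac12(B+3\bar B)-2A\bar B .
\end{equation}
The equations for $\beta$ (Eqs.~(2.9) of \cite{V}) are the first of the relations
\begin{equation}\label{p}
\rho\nabla p=-A^2-B^2,\qquad \rho^2\Delta p=|A|^2-3|B|^2 .
\end{equation}
The second follows from the first by applying $\rho\bar\nabla$ and using \eqref{AB}.

The horizons are disjoint closed intervals $I_1,\ldots,I_N$ of the axis, numbered upwards, with centres $\zeta_i$ and lengths $2m_i$. The rest of the axis is $\Gamma=\Gamma_1\cup\dots\cup\Gamma_{N+1}$, where $I_i$ lies between $\Gamma_i$ and $\Gamma_{i+1}$. On $\Gamma_j$, the functions $Y$ and $p$ have constant values $Y_j$ and $p_j$, and \cite{W,V}
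\begin{equation}\label{force}
Y_{i+1}-Y_i=8L_i,\qquad p_1=p_{N+1}=0,\qquad F_j=\tfrac14(e^{p_j}-1)\geq\tfrac14p_j .
\end{equation}

We use the standard boundary conditions \cite{C,W,HKWX}. The constants implied in them may depend on the solution and will not enter our estimates. Near $\Gamma_j$, the functions $v$ and $(Y-Y_j)/\rho^4$ are smooth in $(\rho^2,z)$.

If $m_i>0$, we introduce coordinates by $\rho^2=(\lambda^2-m_i^2)(1-\mu^2)$ and $z-\zeta_i=\lambda\mu$. Near $I_i$, the functions $X/(1-\mu^2)>0$ and $(\Omega-\Omega_i)/(\lambda^2-m_i^2)$ are smooth in $(\lambda,\mu)$, where $\Omega_i$ is a constant. Hence $X$ and $Y$ are smooth in $\mathbb R^3$ across the interior of $I_i$. At its ends, $Y-Y_j=O(X^2)$ and $B=O(X)$. The Schwarzschild solution with horizon $I_i$ has
\begin{equation}\label{schw}
\hat v_i=\frac12\ln\frac{\lambda-m_i}{\lambda+m_i},\qquad
\hat p_i=\frac12\ln\Bigl(1+\frac{m_i^2(1-\mu^2)}{\lambda^2-m_i^2}\Bigr).
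\end{equation}
Since $\rho\nabla\hat v_i$, $\nabla(v-\hat v_i)$ and $B/\rho$ are bounded near $I_i$, Eq.~\eqref{p} shows that $p-\hat p_i$ is continuous up to $I_i$.

If $m_i=0$, the hole is extreme and $L_i\neq0$. Let $\theta$ be the polar angle about $I_i$, and put
$$H=1+\cos^2\theta+2\xi\cos\theta,\qquad h=\sqrt{1-\xi^2}\,\frac{\sin^2\theta}H\leq1 .$$
For a certain $\xi\in(-1,1)$, we have on approaching $I_i$
\begin{equation}\label{extr}
\begin{aligned}
X&=4|L_i|h\,(1+o(1)),& Y&=\hat Y(\theta)+o(\sin^3\theta),\\
|B|&=h+o(\sin^\alpha\theta),& p&={\rm const}-\ln H+o(\sin^2\theta).
\end{aligned}
\end{equation}
Here $(\hat Y-Y_i)(Y_{i+1}-\hat Y)=16L_i^2h^2$, and $\alpha<2$ is arbitrary. At infinity, in polar coordinates $r,\theta$ and with $L=\sum L_i$, we have $v=-M/r+O(r^{-2})$ and
\begin{equation}\label{inf}
\begin{gathered}
Y={\rm const}+2L(3\cos\theta-\cos^3\theta)+O(r^{-1}\sin^3\theta),\\
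|B|=\frac{3|L|\sin^2\theta}{r^2}+O\Bigl(\frac{\sin^\alpha\theta}{r^3}\Bigr),\qquad
p=\frac{M^2\sin^2\theta}{2r^2}+O\Bigl(\frac{\sin^2\theta}{r^3}\Bigr).
\end{gathered}
\end{equation}
Formulas \eqref{extr} and \eqref{inf} are read off from the differentiable expansions in \cite[Sec.~2.3]{HKWX}, whose $U,v,\alpha$ are our $v,Y/2,-p$. The factor $\sin^2\theta$ in the errors for $p$ comes from integrating \eqref{p} along circular arcs starting on the axis.

We close this section with three consequences of the maximum principle. From now on, $c$ and $C$ denote positive absolute constants, which may change from line to line.

First, $v$ is subharmonic in $\mathbb R^3$ and vanishes at infinity. It is therefore the Newtonian potential of a positive measure of total mass $M$, which includes the mass $m_i$ on each $I_i$. Hence
\begin{equation}\label{basic}
X\geq\rho^2,\qquad m_i\leq M,
\end{equation}
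and the mean of $-v$ over any ball of radius $\Lambda$ is at most $3M/(2\Lambda)$.

Second, $Y$ lies between the smallest and the largest of the $Y_j$. We denote their difference by $\osc Y$. We call an open interval $(y_-,y_+)$ \emph{free} if it contains none of the $Y_j$. By \eqref{hm}, the function $X^2+(Y-y_-)(Y-y_+)$ satisfies the same linear equation as $Y$. For a free interval, its lower limits on $\bar\Gamma$ and at infinity are nonnegative, by \eqref{extr}--\eqref{basic}. Therefore,
\begin{equation}\label{hull}
X^2\geq(Y-y_-)(y_+-Y).
\end{equation}

Third, we have
\begin{equation}\label{Xup}
X\leq C\Lambda^2\quad\mbox{for }\rho\leq\Lambda,\qquad\mbox{whenever }\Lambda\geq M+\sqrt{\osc Y}.
\end{equation}
To see this, choose an interval $[a,a+\Lambda^2]$ containing all values of $Y$. Let $f$ be the hyperbolic distance from $(X,Y)$ to the half-disc having this interval as its diameter. Then
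$$\sinh f=\frac{\max\{0,\,X^2+(Y-a)(Y-a-\Lambda^2)\}}{\Lambda^2X}\leq\frac X{\Lambda^2}.$$
The half-disc is convex, so $f$ is subharmonic off the axis. Being locally bounded, it extends subharmonically to $\mathbb R^3$. For $\rho\leq2\Lambda$, we have $f\leq C-2v$. Averaging over a ball of radius $\Lambda$ gives $f\leq C$ for $\rho\leq\Lambda$. Thus $X^2-\Lambda^4/4\leq C\Lambda^2X$, which implies \eqref{Xup}.

\section{The differential inequality}

Since $|A^2+B^2|\geq|A|^2-|B|^2$, Eqs.~\eqref{p} give the inequality of \cite{HKWX},
\begin{equation}\label{ineq}
\cL p\leq-2|B|^2,\qquad \cL u=\rho^2\Delta u-\rho|\nabla u| .
\end{equation}
If $\cL u\geq0$, then $\Delta(p-u)\leq|\nabla(p-u)|/\rho$, so $p-u$ obeys the strong minimum principle.

The operator $\cL$ is the Laplacian minus the norm of the gradient for the hyperbolic metric $(d\rho^2+dz^2)/\rho^2$. Let $d$ be the distance in this metric. Direct differentiation shows that
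\begin{equation}\label{w}
w(x)=-\ln\bigl(1-e^{-2d(x,x_0)}\bigr)\geq e^{-2d(x,x_0)}
\end{equation}
satisfies $\cL w=0$ for $x\neq x_0$. This function tends to zero at infinity and is comparable to $\rho^2$ near any bounded part of the axis.

Let $\Pi$ be the half-plane $\rho\geq0$ with the $I_i$ removed. The function $p$ is continuous on $\Pi$. We first localize the argument of \cite{HKWX} and show that
\begin{equation}\label{unb}
\mbox{\emph{every connected component of the set $\{p<\varepsilon\}\subset\Pi$ is unbounded.}}
\end{equation}
Suppose that $U$ is a bounded component, and let $q=\inf_Up$. This number is finite by the boundary conditions. If $p$ were constant on $U$, then $U$ would be both open and closed in $\Pi$. Hence $p>q$ on some closed hyperbolic disc in $U$. We take its centre as $x_0$. For a sufficiently small $\kappa>0$, the minimum principle gives
\begin{equation}\label{hopf}
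p-q\geq\kappa w
\end{equation}
on the rest of $U$. Indeed, $w$ vanishes on the axis, and $p=\varepsilon>q$ on the remaining part of $\partial U$.

A minimizing sequence in $U$ must therefore accumulate on the axis, and we may assume that it converges. The limit cannot be an interior point of a horizon, where $p\to+\infty$. Suppose that it is an end of $I_i$ with $m_i>0$. We join the points of the sequence to the adjacent part of $\Gamma$ along the lines $\lambda={\rm const}$, on which $\hat p_i$ decreases. If the limit is an extreme horizon, we use circular arcs on which $H$ increases; these exist because $H$ is convex in $\cos\theta$. In both cases, $p\leq q+o(1)$ on the joining arcs. Thus in all cases $U$ contains a segment $\Gamma_j$ with $p_j=q$.

This segment is bounded, and $v\to-\infty$ at both its ends. Let $z_*$ be a point where $v|_{\Gamma_j}$ is largest. On the line $z=z_*$, both $A$ and $B$ are $O(\rho^2)$, so $p-q=O(\rho^4)$ by \eqref{p}. This contradicts \eqref{hopf} and proves \eqref{unb}.

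Since $p\to0$ at infinity, \eqref{unb} implies $p\geq0$. The strong minimum principle then gives $p>0$ for $\rho>0$. If $m_i>0$, we compare $p$ with $t\hat p_i$, $t<1$, and let $t\to1$. This gives $p\geq\hat p_i$, and in particular
\begin{equation}\label{rod}
p\geq\tfrac12\ln(1+m_i^2/\rho^2)\geq c\min(1,m_i^2/X)\qquad\mbox{on the line }z=\zeta_i .
\end{equation}
Near an extreme horizon, $p\geq0$ forces the constant in \eqref{extr} to be at least $\ln(2+2|\xi|)$. Since $2+2|\xi|-H\geq\sin^2\theta$, we obtain there
\begin{equation}\label{hp}
p\geq\ln(1+h)+o(h)\geq h/3 .
\end{equation}

We next show that
\begin{equation}\label{grad}
|A|+|B|+\rho|\nabla A|\leq C\sqrt p\qquad\mbox{wherever }p\leq1 .
\end{equation}
By scaling and translation, we may take the point to be $x=(1,0)$. Let $D_s$ be the Euclidean disc of radius $s$ about it. By \eqref{ineq}, $p$ is a positive supersolution of $\Delta+b\cdot\nabla$ in $D_{1/2}$, with $|b|\leq2$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
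$$\|p\|_{L^2(D_{1/4})}\leq C\inf_{D_{1/8}}p\leq Cp(x).$$
Testing the inequality $\Delta p\leq2|\nabla p|$ with $\chi^2/p$, where $\chi$ is a cutoff function, gives $\|\nabla\ln p\|_{L^2(D_{1/4})}\leq C$. Hence $\|\nabla p\|_{L^1(D_{1/4})}\leq Cp(x)$. We now test \eqref{ineq} with a cutoff function supported in $D_{1/4}$ and use $|A|^2\leq\rho|\nabla p|+|B|^2$. The result is
$$\int_{D_{1/8}}(|A|^2+|B|^2)\,d\rho\,dz\leq Cp(x).$$
The energy density of the harmonic map is $4(|1-A|^2+|B|^2)/\rho^2$. It is subharmonic in $\mathbb R^3$ by the Bochner formula, so $|A|+|B|\leq C$ in $D_{1/16}$. There, the right-hand sides of \eqref{AB} are bounded by $C(|A|+|B|)$. On successively smaller discs, the interior estimates for $\bar\nabla$ then bound $(A,B)$ by $C\sqrt{p(x)}$ in $W^{1,2}$, in $W^{1,4}\subset C^{0,1/2}$, and in $C^{1,1/2}$. This proves \eqref{grad}.

By \eqref{p} and \eqref{grad}, the function $\ln\min(1,p)$ is Lipschitz in the metric $d$ with an absolute constant. Thus $p\geq c\min(1,p(x_0))$ on the unit hyperbolic disc about any $x_0$. Comparing $p$ with a multiple of \eqref{w} outside this disc, we obtain
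\begin{equation}\label{harn}
p(x)\geq c\,\min(1,p(x_0))\,e^{-2d(x,x_0)} .
\end{equation}

We apply this along a line $z={\rm const}$. For $x=(\rho,z)$, put $x_t=(t\rho,z)$ and $\tau=\max(t,1/t)=e^{d(x,x_t)}$. There is an absolute constant $K$ such that
\begin{equation}\label{vert}
p(x_t)\leq K\tau^2p(x),\qquad c\leq\frac{X(x_t)}{t^2X(x)}\leq C,\qquad\mbox{provided }K\tau^2p(x)\leq1 .
\end{equation}
The first inequality is \eqref{harn} with $x_0=x_t$. The second follows by integrating
$$\bigl|t\,\partial_tv(x_t)\bigr|\leq|A(x_t)|\leq C\tau\sqrt{Kp(x)} .$$

For $\Lambda$ as in \eqref{Xup}, it follows that
\begin{equation}\label{up}
p(\rho,z)\geq c\,\min\bigl(1,p(\Lambda,z)\bigr)\,\frac{X(\rho,z)}{\Lambda^2},\qquad 0<\rho\leq\Lambda .
\end{equation}
If $Kp(x)\geq1$, this is immediate from \eqref{Xup}. Otherwise, let $t$ be the smaller of $(Kp(x))^{-1/2}$ and $\Lambda/\rho$. Then \eqref{vert} and \eqref{Xup} give $X(x)\leq C\Lambda^2/t^2$. For $t=(Kp(x))^{-1/2}$, this already implies \eqref{up}. For $t=\Lambda/\rho$, we combine it with \eqref{harn}.

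We now come to the central estimate, which improves \eqref{grad} for the twist:
\begin{equation}\label{twist}
|B|\leq Cp\qquad\mbox{wherever }p\leq1 .
\end{equation}
We apply the maximum principle to the logarithm of a gradient, in the spirit of the estimates of Cheng and Yau \cite{CY}. Where $B\neq0$, put $u=\ln|B|$ and $\omega=(\frac32-2A)\bar B/B$. By \eqref{AB},
$$\rho\bar\nabla\ln B=\tfrac12+\omega,\qquad \rho\nabla\ln B=2\rho\nabla u-\tfrac12-\bar\omega .$$
Hence
$$\rho\nabla\omega=\omega(1+2\bar\omega-2\rho\nabla u)-2(\bar B/B)\rho\nabla A .$$
Using $\rho^2\Delta=\rho\nabla\rho\bar\nabla-\rho\bar\nabla$, we find
\begin{equation}\label{boch}
\rho^2\Delta u=2|\omega|^2-\tfrac12-2\re(\omega\rho\nabla u)-2\re\bigl((\bar B/B)\rho\nabla A\bigr).
\end{equation}

Let $\Psi(p)$ be a function for which $\gamma(p)=p\Psi'(p)$ is nonincreasing and lies in $(0,1]$. Put $s=\rho|\nabla p|/p$. Where $p\leq1$, we have $s\leq C$ and $|\omega|=\frac32+O(\sqrt p)$ by \eqref{grad}. Inequality \eqref{ineq} gives
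$$\rho^2\Delta\Psi(p)\leq\gamma s-\gamma s^2 .$$
At a critical point of $u-\Psi(p)$, we have $\rho|\nabla u|=\gamma s$. There, \eqref{boch} and \eqref{grad} yield
\begin{equation}\label{square}
\begin{aligned}
\rho^2\Delta\bigl(u-\Psi(p)\bigr)&\geq4-4\gamma s+\gamma s^2-C_1\sqrt p\\
&=4(1-\gamma)+\gamma(s-2)^2-C_1\sqrt p .
\end{aligned}
\end{equation}
The absolute constant $C_1\geq1$ does not depend on $\Psi$. We work in the region $p<\varepsilon_0=(2C_1)^{-2}$ and choose $\gamma=1-\delta-C_1\sqrt p$ with $0<\delta<\frac12$. The right-hand side of \eqref{square} is then positive. Thus
$$Z=|B|\,p^{\delta-1}e^{2C_1\sqrt p}$$
has no positive local maximum in this region off the axis.

It remains to examine the boundary. Where $p=\varepsilon_0$, we have $Z\leq C$ by \eqref{grad}. Near $\Gamma$, we have $B=O(\rho^2)$, and $\rho^2=O(p)$ by \eqref{harn}, so $Z\to0$. Near an end of $I_i$ with $m_i>0$, we have $B=O(X)$ and $X=O(\hat p_i)=O(p)$, so again $Z\to0$. At infinity, $Z\to0$ by \eqref{inf} with $\alpha=2-2\delta$. At an extreme horizon, \eqref{extr} with the same $\alpha$ and \eqref{hp} give $\limsup Z\leq3e$. Hence $Z\leq C$ independently of $\delta$. Letting $\delta\to0$ proves \eqref{twist} for $p<\varepsilon_0$. For $\varepsilon_0\leq p\leq1$, it follows from \eqref{grad}.

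Substituting \eqref{inf} in \eqref{twist}, we obtain in particular
\begin{equation}\label{LM}
|L|\leq CM^2 .
\end{equation}

We can now derive the analogue of \eqref{rod} for the angular momentum. Let $(y_-,y_+)$ be a free interval with length $\sigma$ and midpoint $y_0$. We claim that
\begin{equation}\label{spin}
p\geq c\,\sigma/X\qquad\mbox{wherever }Y=y_0 .
\end{equation}
For a small absolute constant $\eta\leq\frac14$, put
$$G=\frac{g(Y)}X,\qquad g(Y)=\frac\eta\sigma(Y-y_-)(y_+-Y).$$
It suffices to prove $p\geq G$. Where $G>0$, we have $|g'|\leq\eta$ and $g|g''|\leq\eta^2/2$, and \eqref{hull} gives $G\leq\eta/2$.

Since $g(Y)\leq\eta\min_j|Y-Y_j|$, the positive part of $G$ tends to zero on $\Gamma$, at the ends of nonextreme horizons, and at infinity. Near an extreme horizon, $G\leq\eta h(1+o(1))\leq p$ by \eqref{extr} and \eqref{hp}. At interior points of horizons, $p\to+\infty$.

If $p-G$ took negative values, it would therefore have a negative minimum off the axis. At that point, $0<p<G$ and $\cL G\leq\cL p\leq0$. On the other hand, \eqref{hm} gives
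\begin{align*}
\rho\nabla G&=2g'B-2G(1-A),\\
\rho^2\Delta G&=G\bigl(4|1-A|^2+2\re(1-A)+4|B|^2\bigr)-2g'\re B+4g''X|B|^2 .
\end{align*}
At the minimum, $|A|\leq C\sqrt\eta$ by \eqref{grad} and $|B|\leq CG$ by \eqref{twist}. Consequently, $|g'B|\leq C\eta G$ and $|g''|X|B|^2\leq Cg|g''|G\leq C\eta^2G$. Thus
$$\cL G\geq(4-C\sqrt\eta)\,G>0$$
if $\eta$ is small. This contradiction proves \eqref{spin}.

Finally, we extend \eqref{spin} to points that the level set $Y=y_0$ screens from $\Gamma$. Let $\sigma\leq\Lambda^2$, and let $S$ be the slab $|z-z_0|<\Lambda$. Let $x=(\rho,z_0)$ have $\rho>0$ and $Y(x)\neq y_0$, and let $\cO$ be the component of $S\cap\{Y\neq y_0\}$ containing $x$. We call $x$ \emph{screened} if the closure of $\cO$ does not meet $\bar\Gamma\cap S$. We claim that
\begin{equation}\label{screen}
p\geq c\min(1,\sigma/X)\qquad\mbox{at screened points}.
\end{equation}

We first bound $X$ from below in $\cO$. Let $\hat v_\pm$ be the potentials \eqref{schw} of two rods of length $\sqrt\sigma$ centred at $z_0\pm\Lambda$. The function
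$$\ln X-\ln(\sigma/2)-2\hat v_+-2\hat v_-$$
is superharmonic in $\cO\subset\mathbb R^3$. It is nonnegative where $Y=y_0$ by \eqref{hull}, and for large $\rho$ by \eqref{basic}. It is also nonnegative near the faces of $S$, because $X\geq\rho^2$ and
$$e^{2\hat v_\pm}\leq\frac{\rho^2}{\sigma(1-\mu_\pm^2)},$$
where the coordinate $\mu_\pm$ of the corresponding rod vanishes on the face. Hence it is nonnegative in $\cO$. Since $\hat v_\pm\geq-1$ on $z=z_0$, we obtain $X\geq c\sigma$ on $\cO\cap\{z=z_0\}$.

To prove \eqref{screen}, we may assume that $t_0=\sqrt{Kp(x)}<1$. By \eqref{vert},
$$p(x_t)X(x_t)\leq Cp(x)X(x)\quad(t_0\leq t\leq1),\qquad X(x_{t_0})\leq Cp(x)X(x).$$
If $Y(x_t)=y_0$ for some such $t$, the first inequality and \eqref{spin} give $p(x)X(x)\geq c\sigma$. Otherwise $x_{t_0}\in\cO$, and the second inequality gives the same conclusion.

\section{Interaction force between $N$ black holes}

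We fix two holes $l<n$, place the origin midway between their centres, and set
$$\Lambda=R_{ln}+M+\sqrt{\osc Y}.$$
Both horizons lie in $|z|<\Lambda$. By \eqref{kerr}, $\M_i^2\leq m_i^2+|L_i|\leq\Lambda^2$. Let $Q$ be the rectangle $\rho\leq\Lambda$, $|z|\leq3\Lambda$. We call $\rho=\Lambda$ its outer side and $z=\pm3\Lambda$ its ends. Screening will refer to the slabs $\Lambda<\pm z<3\Lambda$.

Put $k=1$ in the co-rotating case and $k=N$ in general. For $i=l,n$, we call hole $i$ \emph{slow} if $m_i^2\geq|L_i|$, and \emph{fast} otherwise. For a fast hole, we choose a free interval between $Y_i$ and $Y_{i+1}$ of length at least $8|L_i|/k$ and denote its midpoint by $y_i$. This is possible because the other $N-1$ values $Y_j$ cut the interval between $Y_i$ and $Y_{i+1}$ into at most $N$ parts. In the co-rotating case, they do not cut it at all.

We define the \emph{barrier} of a slow hole to be the line $z=\zeta_i$, $\rho>0$. The barrier of a fast hole consists of the points off the axis where $Y=y_i$, together with the points screened by this level set. By \eqref{rod}, \eqref{spin} and \eqref{screen},
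\begin{equation}\label{bar}
p\geq c\min\Bigl(1,\frac{\M_i^2}{kX}\Bigr)\qquad\mbox{on the barrier of hole }i .
\end{equation}
We shall show that suitable paths leaving the axis cannot reach the outer side or an end of $Q$ without passing a point where
\begin{equation}\label{goal}
p\geq c\,\frac{\M_l\M_n}{k\Lambda^2}.
\end{equation}

Let $\M=\max(\M_l,\M_n)$, and call a hole with $\M_i=\M$ the heavier one. By \eqref{bar} and \eqref{Xup}, we have $p\geq c\M^2/(k\Lambda^2)$ on its barrier in $Q$. In particular, \eqref{goal} holds there.

Suppose that this barrier meets the outer side, which has hyperbolic length $6$. Then \eqref{harn} gives $p\geq c\M^2/(k\Lambda^2)$ on the whole outer side, and \eqref{up} gives
$$p\geq c\,\frac{\M^2X}{k\Lambda^4}\qquad\mbox{in }Q .$$
If the minimum in \eqref{bar} equals $1$, then \eqref{goal} is trivial. Otherwise we multiply the last inequality by \eqref{bar}, and $X$ cancels. We have proved the following.

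\medskip
\noindent$(*)$ \emph{If the barrier of the heavier hole meets the outer side of $Q$, then \eqref{goal} holds on the outer side and on both barriers in $Q$.}
\medskip

We first consider co-rotating holes. We may assume that all $L_i\geq0$, so that the $Y_j$ are nondecreasing. Take a path in $\Pi$ that starts on $z=-2\Lambda$ or on a part of $\Gamma$ below hole $i$, and ends on $z=2\Lambda$ or on a part of $\Gamma$ above hole $i$. \emph{Every such path meets the barrier of hole $i$.}

For a slow hole, this is obvious. For a fast hole, it is obvious if $Y=y_i$ somewhere on the path. Suppose that $Y<y_i$ on the whole path. Since $Y\geq Y_{i+1}>y_i$ on $\Gamma$ above the hole, the endpoint has $z=2\Lambda$ and $\rho>0$. All limiting values of $Y$ on $\bar\Gamma$ in the slab $\Lambda<z<3\Lambda$ are at least $Y_{i+1}$, so the endpoint is screened. If $Y>y_i$ on the whole path, the starting point is screened for the same reason.

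Applied to the segment $\rho=\Lambda$, $|z|\leq2\Lambda$, this shows that the hypothesis of $(*)$ holds. Now let $\Gamma_j$ lie between the two holes, and let $\varepsilon>p_j$. By \eqref{unb}, there is a path in $\Pi$ on which $p<\varepsilon$ and which starts on $\Gamma_j$ and leaves $Q$. We stop it when it first reaches $\rho=\Lambda$ or $|z|=2\Lambda$. If it stops on $z=2\Lambda$, it has met the barrier of hole $n$. If it stops on $z=-2\Lambda$, it has met the barrier of hole $l$. Otherwise it stops on the outer side. By $(*)$, it contains a point satisfying \eqref{goal} in every case. Letting $\varepsilon\to p_j$, we obtain
\begin{equation}\label{pj}
p_j\geq c\,\M_l\M_n/\Lambda^2 .
\end{equation}
For co-rotating holes, $\osc Y=8L\leq CM^2$ by \eqref{LM}, so $\Lambda\leq C(R_{ln}+M)$. Equations \eqref{pj} and \eqref{force} now give \eqref{main1}.

We turn to arbitrary signs and take $\varepsilon>\max_jp_j$. We choose four points of $\Gamma$ with $|z|<\Lambda$, one just below and one just above each of the two holes. By \eqref{unb}, each of them is joined to the outer side or to an end of $Q$ by a path in $Q\cap\Pi$ on which $p<\varepsilon$. We show that \eqref{goal} holds somewhere on these four paths. We may assume that they avoid the barrier of the heavier hole.

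We first check the hypothesis of $(*)$. It is obvious if the heavier hole $i$ is slow. If that hole is fast, we may assume that $Y-y_i$ has a constant sign on the outer side. On one of the two paths belonging to hole $i$, it has the opposite sign throughout. That path must reach an end of $Q$, so it crosses one of the slabs. Within the slab, it separates the point $(\Lambda,\pm2\Lambda)$ from the axis. This point is therefore screened, as required.

By $(*)$, we may now assume that all four paths reach the ends of $Q$. A path ending on $z=3\Lambda$ must meet any path that starts above it and ends on $z=-3\Lambda$. We can then exchange their final parts. After such exchanges, the paths ending on $z=-3\Lambda$ start below those ending on $z=3\Lambda$. Hence for one of the two holes, say hole $i$, both paths reach the same end.

If this hole is slow, one of its paths crosses the line $z=\zeta_i$. Suppose that it is fast and that $Y\neq y_i$ on both paths. Then $Y-y_i$ has opposite signs on them, so they are disjoint. Both cross the same slab, and within it one separates the other from the axis. The latter contains a screened point. In every case, a path meets a barrier, and $(*)$ gives \eqref{goal}. Letting $\varepsilon\to\max_jp_j$ and using $\osc Y\leq8\sum|L_i|$, we obtain \eqref{main2}.

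We conclude with some comments on these bounds. Consider two holes with fixed $m_i$ and $L_i$ as $R\to\infty$. By the large-distance formulas of \cite{V}, their masses $M_i$ tend to $\M_i$, and $FR^2\to\M_1\M_2$. The powers of the masses and of the distance in \eqref{main1} are therefore optimal, and $c\leq1$. For co-rotating extreme holes, whose horizons are points in Weyl coordinates, \eqref{main1} reads
$$F_j\geq c\,\frac{\sqrt{L_lL_n}}{(R_{ln}+M)^2}.$$

The spin--spin interaction is repulsive for co-rotating holes, so this is the case in which near equilibrium might have been expected. Inequality \eqref{main1} excludes it. If a strut carries a force at most $\varepsilon$, then every pair of holes on opposite sides of it satisfies $R_{ln}+M\geq(c\M_l\M_n/\varepsilon)^{1/2}$. A small force thus requires each such pair to be far apart or to contain a hole that is light compared with the whole system.

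We have not determined the best constant in \eqref{main1}. We also do not know whether the factor $1/N$ in \eqref{main2} can be removed.

\begin{thebibliography}{99}
\bibitem{V} G. G. Varzugin, The interaction force between rotating black holes at equilibrium, Theor. Math. Phys. {\bf 116}, 1024 (1998); arXiv:gr-qc/0005035.
\bibitem{LT} Y. Li and G. Tian, Manuscripta Math. {\bf 73}, 83 (1991).
\bibitem{W94} G. Weinstein, On the force between rotating co-axial black holes, Trans. Amer. Math. Soc. {\bf 343}, 899 (1994).
\bibitem{NH} G. Neugebauer and J. Hennig, Stationary two-black-hole configurations: A non-existence proof, arXiv:1105.5830.
\bibitem{MR} V. S. Manko and E. Ruiz, Metric for two equal Kerr black holes, arXiv:1702.05802.
\bibitem{CM} I. Cabrera-Munguia, Unequal binary configurations of interacting Kerr black holes, arXiv:1806.05442.
\bibitem{GC} M. E. Gabach Cl\'ement, Bounds on the force between black holes, arXiv:1201.4099.
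\bibitem{HKWX} Q. Han, M. Khuri, G. Weinstein and J. Xiong, Kerr black hole uniqueness, arXiv:2608.23325.
\bibitem{W} G. Weinstein, Comm. Pure Appl. Math. {\bf 43}, 903 (1990); {\bf 45}, 1183 (1992).
\bibitem{C} B. Carter, Black hole equilibrium states, in \emph{Black Holes} (Les Houches, 1972), Gordon and Breach, New York (1973), p.~57.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin (1983).
\bibitem{CY} S. Y. Cheng and S.-T. Yau, Comm. Pure Appl. Math. {\bf 28}, 333 (1975).
\end{thebibliography}
\end{document}
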